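\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newenvironment{Proof}{\par\noindent{\bf Proof:}}{\hfill\rule{2mm}{2mm}\par\medskip}
\newenvironment{Remark}{\par\smallskip\noindent{\bf Remark.}}{\par\smallskip}
\newenvironment{Example}{\par\smallskip\noindent{\bf Example.}}{\par\smallskip}

\def\eps{\varepsilon}
\def\d{\mathrm{d}}
\def\m{\mathrm{m}}
\def\R{\mathbb{R}}
\def\HH{\mathcal{H}}
\def\LL{\mathcal{L}}
\def\RR{\mathcal{R}}

\begin{document}

\begin{center}{\bf\Large Universality of Surface Measures and of the Geometric Potential on Tubular Neighborhoods}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.} {\sl We condition a Markov process to stay in a shrinking tube around a closed submanifold. The process may be any subordinate Brownian motion on a Riemannian manifold or any isotropic unimodal L\'evy process in euclidean space, compound Poisson processes excepted. After a linear time change, the limit is the same as for Brownian motion: Wiener measure on the submanifold, weighted by the geometric potential. There is exactly one exception, that of a hypersurface and a process of bounded variation. There, for a continuous jump kernel, the limit is a jump process weighted by a nonlocal geometric potential. The renormalized Dirichlet semigroups converge in norm, which gives two-term eigenvalue asymptotics for fractional Laplacians on curved tubes.}
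\end{quote}

\section{Introduction}

Let $L$ be a closed connected $l$-dimensional submanifold of an $m$-dimensional Riemannian manifold $M$, $0<l<m$, and let $L(\eps)$ be the tube of radius $\eps$ around it. Wittich \cite{Wit} proved that the renormalized Dirichlet heat semigroup on $L(\eps)$ converges to the semigroup of $\Delta_L+W_L$, where $W_L$ is built from the curvatures of $L$, of $M$ and of the embedding. The aim behind that result was to identify the {\em surface measure}, the limit law of Brownian motion conditioned to stay in $L(\eps)$. This law is Wiener measure on $L$ with a density proportional to $\exp(-\int W_L)$; see \cite{SSWW} for $M=\R^m$, \cite{NW,Wit2} for general $M$, and \cite{SWW} for conditioning at discrete times. In quantum mechanics $W_L$ is known as the geometric potential \cite{dC,FH,WT}.

These results concern second order differential operators. They leave open whether the surface measure is a feature of the Laplacian or a canonical object attached to the embedding. We show that it is canonical, in the sense in which Wiener measure is canonical by the invariance principle. It is the limit of conditioned isotropic processes with jumps, with the same potential $W_L$, and without any moment, scaling or regular variation hypothesis. Even a stable process of small index becomes a diffusion under the conditioning, provided the codimension is at least two. For hypersurfaces the dividing line is bounded variation of the paths, and we identify the limit on the other side as well. We also allow the process to depend on $\eps$. This covers continuous time random walks with any ratio of step size to tube radius, and leads to a formula of L\'evy--Khintchine type for the limits. The statements need some notation and are given in Section \ref{5}.

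The closest earlier results for nonlocal operators concern flat geometry. Dyda and Kulczycki \cite{DKu} found that the spectral gap of the $\alpha$-stable process in a thin rectangle has three regimes, $\alpha<1$, $\alpha=1$ and $\alpha>1$. R.~Chen \cite{Chen} recently obtained the corresponding effective operators for the fractional Laplacian on thin planar convex domains, among them one of order $1+\alpha$ for $\alpha<1$. So the transition at $\alpha=1$ is not new. Thin films without Dirichlet condition are treated in \cite{BPS}, and bent strips of fixed width in \cite{BM}. We know of no earlier result on the effect of curvature in the limit, on the path measures, or on general jump kernels. We do not obtain rates of convergence, and we do not treat anisotropic processes.

Sections \ref{2} and \ref{3} describe the processes and the geometry, and Section \ref{4} sets up the renormalized problem. The idea of the proof is to write the generator as a mixture of averaging operators, one for each length scale. In Section \ref{6} we compare each of them with its flat model, uniformly in the ratio of this scale to $\eps$. In Section \ref{7} we show that the motion across the tube reaches equilibrium at an explicit rate, with constants that do not depend on the process. Section \ref{8} joins the two estimates by a Duhamel formula in the supremum norm.

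\section{Isotropic generators on small tubes}\label{2}

Throughout, $k=m-l$, the tube $L(\eps)$ and the ball $B_\eps\subset\R^k$ are closed, and $\Delta=-\mathrm{div}\,\mathrm{grad}$. We use one of two families of symmetric Markov kernels $K_s(p,p')$ on $M$, indexed by a length $s>0$:
\begin{enumerate}
\item[(I)] $M$ is complete and stochastically complete, and $K_s=e^{-s^2\Delta}$;
\item[(II)] $M=\R^m$, and $K_s$ is the mean over the ball of radius $s\sqrt{2m+4}$.
\end{enumerate}
In both cases $K_s=1-s^2\Delta+o(s^2)$ on $C_c^\infty(M)$.

\begin{Definition} An {\em isotropic generator} is a non-zero operator
\begin{equation}\label{gen}
A=a\Delta+\int_0^\infty(1-K_s)\,\mu(ds),\qquad a\geq0,\quad \mu\geq 0,\quad\int(s^2\wedge1)\,\mu(ds)<\infty .
\end{equation}
Its {\em jump kernel} is $j=\int K_s\,\mu(ds)$. We write $X$ for the c\`adl\`ag process with semigroup $e^{-tA}$, and call it {\em compound Poisson} if $a=0$ and $\mu$ is finite.
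\end{Definition}

\begin{Example} Case (I) gives all subordinate Brownian motions. It includes $\sqrt{\Delta+1}-1$ and $\Delta^{\alpha/2}$, $0<\alpha<2$, the latter with $\mu(ds)=\alpha\,\Gamma(1-\alpha/2)^{-1}s^{-1-\alpha}ds$. Case (II) gives all isotropic L\'evy processes whose L\'evy measure has a radially non-increasing density. These are the isotropic unimodal L\'evy processes \cite{Wat}. In $\R^m$ the paths have bounded variation if and only if $a=0$ and $\int_0^1s\,\mu(ds)<\infty$.
\end{Example}

The {\em Dirichlet operator} $A_\eps$ is defined by restricting the quadratic form of $A$ to the functions that vanish almost everywhere off $L(\eps)$. Kato's product formula \cite{Kato} gives $e^{-tA_\eps}=\lim_n(1_{L(\eps)}e^{-tA/n})^n$. Since the tube is closed and the paths are right continuous,
\begin{equation}\label{prob}
e^{-tA_\eps}f(p)=\mathbb E_p\big[f(X_t);\ X_\tau\in L(\eps)\mbox{ for all }\tau\leq t\big].
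\end{equation}
If $f$ is bounded, and continuous in the interior of the tube, so is the right hand side. For compound Poisson processes this follows by expanding in the number of jumps. In the other cases $e^{-\delta A}$ is strong Feller for $\delta>0$, and (\ref{prob}) is the locally uniform limit of $e^{-\delta A}e^{-(t-\delta)A_\eps}f$ as $\delta\to0$. We may therefore work with essential suprema, denoted by $\Vert\cdot\Vert_\infty$.

\section{Tube geometry and the geometric potential}\label{3}

Fix $r_0>0$ such that $2r_0$ is below the normal injectivity radius of $L$. Each $p\in L(2r_0)$ is $\exp_xw$ for a unique $x=\pi(p)\in L$ and $w\in N_xL$. Following \cite{Wit}, we compare the Riemannian volume $\m$ with $\m_0=\m_L(dx)\,dw$ and put $\rho=\d\m/\d\m_0$. Then $\rho=1$ on $L$. For a {\em radial} function $F$ on $\R^k$ and a function $g$ on $L$ we write $\overline g=g\circ\pi$ and
$$(F\otimes g)(\exp_xw)=F(w)\,g(x).$$
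The {\em geometric potential} and the {\em effective Hamiltonian} are
$$W_L=(\rho^{1/2}\Delta\rho^{-1/2})|_L,\qquad H_0=\Delta_L+W_L .$$
If $\mathrm{II}$ is the second fundamental form, then by \cite{Wit}, Section 6.3,
$$W_L=\tfrac12\mathrm{Scal}_L-\tfrac14|\mathrm{tr}\,\mathrm{II}|^2-\tfrac16\big(\mathrm{Scal}_M+\overline{\mathrm{Ric}}_{M/L}+\overline{\mathrm R}_{M/L}\big),$$
where the last two terms are the traces over $TL$ of the Ricci and curvature tensors of $M$. In $\R^m$ this is $\frac14|\mathrm{tr}\,\mathrm{II}|^2-\frac12|\mathrm{II}|^2$.

\begin{Lemma}\label{sep} Let $\LL g=\rho^{1/2}\Delta(\rho^{-1/2}\overline g)$. For smooth $g$ and smooth radial $F$,
$$\rho^{1/2}\Delta\rho^{-1/2}(F\otimes g)=\Delta_wF\otimes g+F\,\LL g,\qquad |\LL g-\overline{H_0g}|\leq C|w|\,\Vert g\Vert_{C^2}.$$
\end{Lemma}

\begin{Proof} With $r=|w|$ we have $\mathrm{grad}\,r=\partial_r$, $\partial_r\overline g=0$ and $\Delta F=\Delta_wF-F'\partial_r\log\rho$. In the product rule, the last term cancels against the cross term $-2F'\partial_r(\rho^{-1/2}\overline g)$. This is the identity. On $L$ we have $\Delta\overline g=\Delta_Lg$ and $\d\rho\perp\d\overline g$, so $\LL g=H_0g$ there. Finally, $\LL g(p)$ is linear in the $2$-jet of $g$ at $\pi(p)$, with coefficients smooth in $p$.
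\end{Proof}

\section{Renormalization and effective generators}\label{4}

Let $K^0_s(w,z)$, $(w,z)\in\R^k\times\R^l$, be the convolution kernel of $K_s$ for $M=\R^m$, and put
$$\kappa_s(w)=\int K^0_s(w,z)\,dz,\qquad\beta_s(w)=\frac1{2l}\int|z|^2K^0_s(w,z)\,dz .$$
Then $\kappa_s(w)=s^{-k}\kappa_1(w/s)$ and $\beta_s(w)=s^{2-k}\beta_1(w/s)$. The functions $\kappa_1,\beta_1$ are continuous, radially non-increasing probability densities, positive on $B_1$, and $\beta_1\leq C\kappa_1$. In case (I), $\beta_s=s^2\kappa_s$.

The {\em vertical operator} $A^V_\eps$ is the Dirichlet operator on $B_\eps$ of
$$a\Delta_w+\int(1-\kappa_s*)\,\mu(ds).$$
On $B_\eps$ we use the scalar product $\langle F,G\rangle=|B_\eps|^{-1}\int FG$. By Proposition \ref{fibre} below, $\lambda_\eps=\inf\mathrm{spec}\,A^V_\eps$ is a simple eigenvalue with a positive radial eigenfunction $U_\eps$, which we normalize. The {\em renormalized generator} is
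$$A(\eps)=\rho^{1/2}(A_\eps-\lambda_\eps)\rho^{-1/2}\quad\mbox{on}\quad\HH_\eps=L^2\big(L(\eps),\m_0/|B_\eps|\big),$$
and $I_\eps g=U_\eps\otimes g$ is an isometry from $L^2(L)$ into $\HH_\eps$.

Fix a small $s_0\in(0,1]$ that depends only on $L\subset M$; its size is dictated by Section \ref{6}. Put $K_s^Lg(x)=\int_LK_s(x,y)g(y)\,\m_L(dy)$ and
$$H_s=\frac{\kappa_s(0)-K^L_s}{\beta_s(0)},\qquad0<s\leq s_0 .$$
We shall see that $H_s\to H_0$ as $s\to0$. To $A$ and $\eps$ we attach the numbers
$$\theta_\eps=|B_\eps|\langle U_\eps,1\rangle^2,\qquad\Gamma_\eps=\frac a{\eps^2}+\int\Big(\frac{s^2}{\eps^2}\wedge\frac{\eps^k}{s^k}\Big)\mu(ds),$$
and the measure
$$N_\eps(ds)=a\,\delta_0(ds)+\langle U_\eps,\beta_s*U_\eps\rangle\,\mu(ds)\quad\mbox{on }[0,s_0].$$
Here $\Gamma_\eps$ will be the rate of mixing across the tube, and $N_\eps$ records how much each scale contributes to the motion along $L$. The long jumps are described by
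$$\gamma_\eps=\theta_\eps\int_{s>s_0}\kappa_s(0)\,\mu(ds),\qquad J_\eps=\theta_\eps\int_{s>s_0}K_s\,\mu(ds).$$

\begin{Definition}\label{adm} Let $(a,\mu)$ depend on $\eps$, the kernels $K_s$ being fixed. The family is {\em admissible} if, as $\eps\to0$ (possibly along a sequence),
\begin{enumerate}
\item[\rm(a)] $\Gamma_\eps\to\infty$;
\item[\rm(b)] $N_\eps$ converges weakly to a finite measure $N$ on $[0,s_0]$;
\item[\rm(c)] $\gamma_\eps\to\gamma\in\R$, and $\sup_{p,p'\in L(\eps)}|J_\eps(p,p')-J(\pi p,\pi p')|\to0$ for some $J\in C(L\times L)$.
\end{enumerate}
Writing $J$ also for the integral operator, we define the {\em effective generator}
\begin{equation}\label{LK}
H=\int_{[0,s_0]}H_s\,N(ds)+\gamma-J\quad\mbox{on }C^\infty(L).
\end{equation}
\end{Definition}

By Proposition \ref{core} below, $H$ is essentially self-adjoint and $e^{-tH}$ acts on $C(L)$. For $x\in L$ and $t_*>0$ let $\mathbb P^H_{x,t_*}$ be the law on the Skorokhod space $D([0,t_*],L)$ with marginals
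\begin{equation}\label{fdd}
\mathbb E\prod_{i=1}^ng_i(x_{t_i})=\frac{\big(e^{-t_1H}g_1e^{-(t_2-t_1)H}\cdots g_ne^{-(t_*-t_n)H}1\big)(x)}{(e^{-t_*H}1)(x)} .
\end{equation}
Its existence is part of Theorem \ref{general}. For $H=H_0$ it is, by the Feynman--Kac formula, the {\em surface measure}: the law of Brownian motion on $L$ with generator $-\Delta_L$, weighted by $\exp(-\int_0^{t_*}W_L(x_t)\,dt)$ and normalized.

\section{The universality results}\label{5}

The first theorem is the general convergence statement.

\begin{Theorem}\label{general} For an admissible family with effective generator $H$, the following holds as $\eps\to0$.

{\rm(i)} If $g\in C(L)$ and $F_\eps$ are uniformly bounded radial functions on $B_\eps$, then
$$\big\Vert e^{-tA(\eps)}(F_\eps\otimes g)-\langle U_\eps,F_\eps\rangle\,U_\eps\otimes e^{-tH}g\big\Vert_\infty\to0,$$
uniformly for $t$ in compact subsets of $(0,\infty)$.

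{\rm(ii)} The law of $(X_t)_{t\leq t_*}$, started at $x\in L$ and conditioned to stay in $L(\eps)$ during $[0,t_*]$, converges weakly on $D([0,t_*],M)$ to $\mathbb P^H_{x,t_*}$.

{\rm(iii)} Suppose that $\int s^{-2}N(ds)=\infty$, which includes the case $N(\{0\})>0$. Then $H$ has compact resolvent, and for every $t>0$
$$\big\Vert e^{-tA(\eps)}-I_\eps e^{-tH}I_\eps^*\big\Vert_{\HH_\eps\to\HH_\eps}\to0 .$$
In particular, for each $n$ the $n$-th eigenvalue of $A(\eps)$ converges to that of $H$.
\end{Theorem}

For a single process, no hypothesis of this kind has to be checked. Call $(A,L)$ {\em exceptional} if
$$k=1,\qquad a=0,\qquad\int_0^1s\,\mu(ds)<\infty .$$
The following is our main result.

\begin{Theorem}\label{universal} Let $A$ be any isotropic generator that is not compound Poisson.

{\rm(i)} If $(A,L)$ is not exceptional, put $D_\eps=N_\eps([0,s_0])$. Then all three conclusions of Theorem \ref{general} hold for the generators $A/D_\eps$, with
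$$H=\Delta_L+W_L .$$
In particular $(X_{t/D_\eps})_{t\leq t_*}$, conditioned to stay in $L(\eps)$, converges to the surface measure.

{\rm(ii)} If $(A,L)$ is exceptional, put $D_\eps=\theta_\eps$. In case {\rm(II)} assume that the L\'evy density is continuous off the origin. Then all three conclusions hold for $A/D_\eps$, with
\begin{equation}\label{jump}
Hg(x)=\int_0^\infty\!\mu(ds)\int_L\big(g(x)-g(y)\big)K_s(x,y)\,\m_L(dy)+V_L(x)g(x)
\end{equation}
and $V_L=\int_0^\infty(\kappa_s(0)-K_s^L1)\,\mu(ds)$. Thus the limit is the pure jump process on $L$ with kernel $j|_{L\times L}$, weighted by $\exp(-\int V_L)$.
\end{Theorem}

In case (II), write $j=j(|p-p'|)$ and let $\omega_l$ be the volume of the unit ball in $\R^l$. Then the nonlocal potential is the integrated volume defect
$$V_L(x)=\int_0^\infty\Big(\omega_lr^l-\m_L\{y\in L:|y-x|<r\}\Big)\,(-dj)(r).$$

\begin{Corollary}\label{frac} Let $A=\Delta^{\alpha/2}$, $0<\alpha<2$. Let $\lambda$ and $U$ be the first Dirichlet eigenvalue and eigenfunction of $\Delta_w^{\alpha/2}$ on $B_1\subset\R^k$, with $\int U^2=1$, and let $\widehat U$ be the unitary Fourier transform of $U$. The $n$-th eigenvalue of $A_\eps$ is
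$$\lambda\,\eps^{-\alpha}+\big(e_n+o(1)\big)\cdot\begin{cases}\frac\alpha2\,\eps^{2-\alpha}\int|\xi|^{\alpha-2}|\widehat U|^2d\xi,&\alpha+k>2,\\[3pt]\frac1{2\pi}\big(\int U\big)^2\,\eps\log(1/\eps),&k=1,\ \alpha=1,\\[3pt]\big(\int U\big)^2\,\eps,&k=1,\ \alpha<1.\end{cases}$$
Here $e_n$ is the $n$-th eigenvalue of $\Delta_L+W_L$ in the first two cases, and of (\ref{jump}) in the third.
\end{Corollary}

\begin{Remark} (i) For $A=\Delta$ we have $D_\eps=1$ and recover the convergence of the semigroups in \cite{Wit} and of the path measures in \cite{SSWW,NW,Wit2}.

(ii) Let the measures $\mu$ be carried by $(0,s_\eps]$ with $s_\eps\to0$, and scale time so that $N_\eps$ has mass one. Then $N=\delta_0$, and the family is admissible by (\ref{rate}) below. Hence continuous time random walks with small isotropic unimodal steps converge to the surface measure, however $s_\eps/\eps$ behaves.

(iii) Let the measures $\mu$ be carried by $(0,s_0]$, with the same scaling of time. Then (b) and (c) always hold along a subsequence, so (\ref{LK}) describes all limits for which $\Gamma_\eps\to\infty$. Every $N$ occurs. Take $a=N(\{0\})+\sqrt\eps$ and $\mu(ds)=1_{s>\sqrt\eps}\,N(ds)/(\theta^0_\eps\beta_s(0))$, where $\theta^0_\eps$ is the value of $\theta_\eps$ for $\Delta$. Then $A_\eps^V-a\Delta_w$ is a constant plus an operator of norm $O(\eps^{-1})$, while the gap of $a\Delta_w$ is at least $c\eps^{-3/2}$. Hence $\theta_\eps/\theta^0_\eps\to1$ and $N_\eps\to N$.
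\end{Remark}

\section{An asymptotic formula for the kernels}\label{6}

From now on $\eps$ is small, and $c,C$ denote positive constants that do not depend on $\eps$ or $s$. For bounded radial $F$ supported in $B_\eps$ and smooth $g$, define on $L(\eps)$
$$R_s(F,g)=(\kappa_s*F)\otimes g-\rho^{1/2}K_s\rho^{-1/2}(F\otimes g).$$
Its natural size is
$$b_\eps(s)=s^2\big(1\wedge(\eps/s)^k\big).$$
Note that $s^2\kappa_s*|F|$ and $\beta_s*|F|$ are at most $Cb_\eps(s)\Vert F\Vert_\infty$.

\subsection{Comparison with the flat kernel}

The next estimate is the reason for universality: the same operator $H_0$ appears at all small scales, whether they lie below or above $\eps$.

\begin{Proposition}\label{expand} For $0<s\leq s_0$,
$$\Vert R_s(F,g)-(\beta_s*F)\otimes H_0g\Vert_\infty\leq C(\eps+s)\,b_\eps(s)\,\Vert F\Vert_\infty\Vert g\Vert_{C^4}.$$
\end{Proposition}

\begin{Proof} Let $\Vert F\Vert_\infty=\Vert g\Vert_{C^4}=1$.

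{\em Case} (I). Put $t=s^2$ and $F_\tau=\kappa_{\sqrt\tau}*F$. Let $\chi$ be a smooth radial cutoff, equal to one on $B_{r_0}$ and supported in $B_{2r_0}$, and let $u_\tau[g]=\rho^{-1/2}(\chi F_\tau)\otimes g$. By Lemma \ref{sep},
$$f_\tau[g]:=(\partial_\tau+\Delta)u_\tau[g]=\rho^{-1/2}\chi F_\tau\,\LL g+O(\eps^k\tau).$$
The error comes from derivatives of $\chi$, on whose support $F_\tau$ and its gradient are $O(\eps^ke^{-c/\tau})$. For $0\leq\sigma\leq t$,
\begin{equation}\label{duh0}
u_t[g]-e^{-(t-\sigma)\Delta}u_\sigma[g]=\int_\sigma^te^{-(t-\tau)\Delta}f_\tau[g]\,d\tau .
\end{equation}
On compact sets and for $\tau\leq1$, the heat kernel is at most $C\tau^{-m/2}e^{-d(p,p')^2/C\tau}$ \cite{CLY}. Integrate this bound along $L$. If $f$ is supported in $L(2r_0)$ and $|f|\leq\Psi(w)$ with $\Psi$ radial, we get on $L(\eps)$
$$|e^{-(t-\tau)\Delta}f|\leq\Vert\Psi\Vert_\infty\wedge C(t-\tau)^{-k/2}\Vert\Psi\Vert_{L^1(\R^k)} .$$
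For $\Psi=|w|^i|F_\tau|$, $i=0,1$, we have
$$\Vert\Psi\Vert_\infty\leq C(\eps+s)^i(1\wedge\eps^k\tau^{-k/2}),\qquad\Vert\Psi\Vert_{L^1}\leq C(\eps+s)^i\eps^k .$$
One of $\tau$ and $t-\tau$ is at least $t/2$, so $|e^{-(t-\tau)\Delta}f|\leq C(\eps+s)^ib_\eps(s)/t$. Also $\eps^k\tau\leq s\,b_\eps(s)/t$.

Now (\ref{duh0}) for $H_0g$ and the bound with $i=0$ give
$$e^{-(t-\sigma)\Delta}u_\sigma[H_0g]=u_t[H_0g]+O(b_\eps(s)).$$
By Lemma \ref{sep}, $f_\tau[g]=u_\tau[H_0g]+O(|w||F_\tau|)+O(\eps^k\tau)$. So (\ref{duh0}) with $\sigma=0$ and the bound with $i=1$ give
$$u_t[g]-e^{-t\Delta}u_0[g]=t\,u_t[H_0g]+O\big((\eps+s)b_\eps(s)\big)$$
on $L(\eps)$. Multiply by $\rho^{1/2}$ and recall that $\beta_s=t\kappa_s$.

{\em Case} (II). The kernel is discontinuous, so we do not expand it. We choose coordinates in which it is exactly flat. Let $p=x+w$, and fix orthonormal frames of $T_xL$ and $N_xL$. Let $\xi$ be normal coordinates of $y\in L$ near $x$, transport the normal frame along the radial geodesics, and write $p'=y+w'$. Put
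$$\Phi(\xi)=|p-p'|^2-|w-w'|^2 .$$
Let $\Lambda_w$ be the shape operator, so that $\rho(p)=\det(1-\Lambda_w)$. Along a radial geodesic $\dot p'=(1-\Lambda_{w'})\dot y$, and the normal part of $\ddot p'$ is $\mathrm{II}(\dot y,(1-\Lambda_{w'})\dot y)$. At $\xi=0$ the vector $p'-p=w'-w$ is normal. Hence $\Phi$ and $\d\Phi$ vanish there, and
$$\tfrac12\Phi''(0)(v,v)=\langle(1-\Lambda_w)v,(1-\Lambda_{w'})v\rangle .$$
By Taylor's formula $\Phi=\langle Q(\xi)\xi,\xi\rangle$, with $Q$ symmetric, close to the identity, and smooth in $\xi,w,w'$ and the frames. So $z=Q(\xi)^{1/2}\xi$ is a coordinate on a neighborhood of uniform size, and $|p-p'|^2=|w-w'|^2+|z|^2$. For $s\leq s_0$ we obtain
\begin{equation}\label{flat}
\rho^{1/2}K_s\rho^{-1/2}(F\otimes g)(p)=\iint K^0_s(w-w',z)F(w')\,G(w,w',z)\,dz\,dw',
\end{equation}
where $G=\rho(p)^{1/2}\rho(p')^{1/2}g(y)\,\d\m_L/dz$.

The matrix $(1-\Lambda_w)(1-\Lambda_{w'})$ has symmetric part $Q(0)$ and antisymmetric part $E=\frac12[\Lambda_w,\Lambda_{w'-w}]$. On the support of the kernel $E=O(\eps s)$, and $\det(Q(0)+E)$ is even in $E$. Therefore
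$$G(w,w',0)=g(x)\Big(\frac{\det(Q(0)+E)}{\det Q(0)}\Big)^{1/2}=g(x)+O(\eps^2s^2).$$
Expand $G$ to second order in $z$ and use the rotational symmetry of $K^0_s$ in $z$. Since $\Delta_zG(w,w',0)=\Delta_zG(0,0,0)+O(\eps)$, the expression (\ref{flat}) equals
$$(\kappa_s*F)(w)\,g(x)-(\beta_s*F)(w)\,\Delta_zG(0,0,0)+O\big((\eps+s)b_\eps(s)\big).$$
To identify the coefficient, take $w=0$, $F=1$ and $\eps=s\sqrt{2m+4}$. Then (\ref{flat}) is $K_s(\rho^{-1/2}\overline g)(x)=g(x)-s^2H_0g(x)+o(s^2)$ by Lemma \ref{sep}. Hence $\Delta_zG(0,0,0)=H_0g(x)$.
\end{Proof}

\begin{Corollary}\label{uniform} Let $g\in C^\infty(L)$. Then $s\mapsto H_sg$ is continuous from $[0,s_0]$ to $C(L)$. As $\eps\to0$, uniformly in $F$ and in $0<s\leq s_0$,
$$\Vert R_s(F,g)-(\beta_s*F)\otimes H_sg\Vert_\infty=o(1)\,b_\eps(s)\Vert F\Vert_\infty .$$
\end{Corollary}

\begin{Proof} Let $\Vert F\Vert_\infty=1$ and $\delta>0$. Uniformly for $s\in[\delta,s_0]$ and up to errors $o(\eps^k)$, the functions $\kappa_s*F$, $\beta_s*F$ and $\rho^{1/2}K_s\rho^{-1/2}(F\otimes g)$ equal $\int F$ times $\kappa_s(0)$, $\beta_s(0)$ and $\overline{K_s^Lg}$, respectively. This follows from continuity of the kernels, and in case (II) from (\ref{flat}). It proves both claims on $[\delta,s_0]$.

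Now take $F=1$ in Proposition \ref{expand}, divide by $|B_\eps|\beta_s(0)$, and let $\eps\to0$. We find $\Vert H_sg-H_0g\Vert_\infty\leq Cs\Vert g\Vert_{C^4}$. This gives continuity at $0$. It also shows that for $s\leq\delta$ the difference in the statement is $O((\eps+\delta)b_\eps(s))$. As $\delta$ is arbitrary, the proof is complete.
\end{Proof}

In case (I), the limit $H_s\to H_0$ is the short time expansion on which \cite{SWW} is based.

\subsection{The effective semigroup}

\begin{Proposition}\label{core} Let $H$ be as in (\ref{LK}). The closure of $-H$ in $C(L)$ generates a strongly continuous positive semigroup, and $e^{-tH}1\geq e^{-Ct}$. In $L^2(L)$, $H$ is bounded below and essentially self-adjoint.
\end{Proposition}

\begin{Proof} If $g$ attains a non-negative maximum at $x$, then $Hg(x)\geq g(x)H1(x)\geq-Cg(x)$. By the Hille--Yosida theorem (\cite{EK}, Theorem 4.2.2), we obtain a positive semigroup once $(H+\omega)C^\infty(L)$ is dense in $C(L)$ for large $\omega$. The lower bound then follows from $H1\leq C$. The last claim follows too, since $H$ is symmetric and $\int gHg\geq\int g^2H1$.

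Write $H_s=c_*s^{-2}(1-Q_s)$, where $Q_s=K^L_s/\kappa_s(0)$ and $c_*=\kappa_1(0)/\beta_1(0)$. For an orthonormal frame $u$ of $T_xL$, choose coordinates $z\mapsto y(u,z)$ on $L$ with $d_M(x,y)^2=|z|^2$, as above. Then $Q_s=Q_s^\flat+O(s^2)$ in the operator norm of $C(L)$, where
$$Q^\flat_sg(x)=\int\Theta(u,sz)\,g\big(y(u,sz)\big)\,\nu(dz).$$
Here $\nu$ is the probability measure proportional to $K^0_1(0,z)\,dz$, and $\Theta\geq0$ is smooth, compactly supported, and equal to one for $z=0$. In case (II) there is no error term. In case (I) this is the first term of the Minakshisundaram--Pleijel expansion.

Put $H^\flat_s=c_*s^{-2}(1-Q^\flat_s)$. By Taylor's formula there is a second order operator $H_0^\flat$ with $\Vert H^\flat_sg-H^\flat_0g\Vert_\infty\leq Cs\Vert g\Vert_{C^3}$. The operator $H^\flat=\int H^\flat_sN(ds)$ obeys the same maximum principle as $H$ and differs from it by a bounded operator. It therefore suffices to prove the density for $H^\flat$.

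Lift $g$ to the frame bundle of $L$, and lift $y(u,z)$ to a frame $\hat y(u,z)$ by parallel transport. Let $\Vert g\Vert'$ be the supremum of the norm of the $3$-jet of the lift, for a fixed bundle metric. This norm is equivalent to that of $C^3$. The $3$-jet at $u$ of $\Theta(\cdot,z)\,g\circ\hat y(\cdot,z)$ is the image of the $3$-jet of $g$ at $\hat y(u,z)$ under a linear map $Y(u,z)$. This map is smooth in $(u,z)$, and $Y(u,0)$ is the identity. Since $\nu$ is even,
$$\int|Y(u,sz)^*e|^2\,\nu(dz)\leq1+Cs^2\quad\mbox{for all unit vectors }e.$$
Thus $\Vert Q^\flat_sg\Vert'\leq(1+Cs^2)\Vert g\Vert'$.

The operator $H^\delta=\int H^\flat_{s\vee\delta}N(ds)$ is consequently a constant $n_\delta$ minus an operator of norm at most $n_\delta+C$, with $C$ independent of $\delta$. Let $\omega>C$ and let $f$ be smooth. By the Neumann series, $g_\delta=(H^\delta+\omega)^{-1}f$ is bounded in $C^3$. Hence $(H^\flat+\omega)g_\delta=f+O(\delta)$. Approximating $g_\delta$ in $C^3$ by smooth functions proves the density.
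\end{Proof}

\section{The vertical operator}\label{7}

We begin with two inequalities that are used both on the ball and on the tube. The first is the ground state representation, cf.\ \cite{FS}. In double integrals, a prime denotes evaluation at the second variable.

\begin{Lemma}\label{gsr} Let $q$ be the form of $A_\eps$ on $\Omega=L(\eps)$. Let $h$ in the domain of $A_\eps$ be bounded and a.e.\ positive, with $A_\eps h\geq\lambda h$. For $f$ in the form domain and $v=f/h$,
$$q(f)-\lambda\int f^2\geq a\int_\Omega h^2|\d v|^2+\frac12\int\mu(ds)\iint_{\Omega\times\Omega}K_s\,hh'(v-v')^2 .$$
The same holds for $A^V_\eps$ on $B_\eps$, with $\kappa_s$ in place of $K_s$.
\end{Lemma}

\begin{Proof} Let $f$ be bounded, $h_\eta=h+\eta$ and $v_\eta=f/h_\eta$. Then $f^2/h_\eta$ is in the form domain, and
$$(f-f')^2-(h-h')\big(f^2/h_\eta-f'^2/h'_\eta\big)=h_\eta h'_\eta(v_\eta-v_\eta')^2 .$$
The analogous identity holds for gradients. Integrate, and use $q(h,f^2/h_\eta)\geq\lambda\int f^2h/h_\eta$. Fatou's lemma gives the claim as $\eta\to0$, and then for general $f$ by truncation. Here $\d v=(h\,\d f-f\,\d h)/h^2$, which is the weak differential on open sets where $h$ is bounded below.
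\end{Proof}

\begin{Lemma}\label{smooth} Let $\Omega$ be a ball or a tube. Suppose that for all $p\in\Omega$, the balls of radii $s/2$ and $s$ around $p$ meet $\Omega$ in sets of volume comparable to $V$. Then for each $v\in L^2(\Omega)$ there is $\tilde v\in\mathrm H^1(\Omega)$ with
$$\int_\Omega(v-\tilde v)^2+s^2|\d\tilde v|^2\leq\frac CV\iint_{d(p,p')<s}(v-v')^2 .$$
\end{Lemma}

\begin{Proof} Let $\phi(p,\cdot)$ be the probability density on $\Omega$ proportional to $(s-d(p,\cdot))_+$, and put $\tilde v(p)=\int\phi(p,\cdot)\,v$. Then $\phi+s|\d_p\phi|\leq C/V$. Apply the Cauchy--Schwarz inequality to $\tilde v-v=\int\phi\,(v'-v)$ and $\d\tilde v=\int\d_p\phi\,(v'-v)$.
\end{Proof}

\begin{Proposition}\label{fibre} There are $c,C>0$, depending only on $m$ and $l$, such that for every isotropic generator and every $\eps$:

{\rm(i)} $\lambda_\eps$ is a simple eigenvalue. $U_\eps$ is radially non-increasing and positive in the interior, $U_\eps\leq C$, and $U_\eps\geq c$ on $B_{c\eps}$.

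{\rm(ii)} The semigroup $S_t=e^{-t(A^V_\eps-\lambda_\eps)}$ satisfies
$$\Vert S_tF-\langle U_\eps,F\rangle U_\eps\Vert_\infty\leq Ce^{-c\Gamma_\eps t}\Vert F\Vert_\infty,\qquad t\geq0 .$$
\end{Proposition}

\begin{Proof} By scaling space and time we may assume $\eps=1$ and
\begin{equation}\label{norm1}
a+\int_{s\leq1}s^2\mu(ds)+\int_{s>1}s^{-k}\mu(ds)=1 .
\end{equation}
Let $A'$ be the Dirichlet operator on $B_1$ for the pair $(a,1_{s\leq1}\mu)$, whose symbol is
$$\psi(\xi)=a|\xi|^2+\int_{s\leq1}(1-\hat\kappa(s\xi))\,\mu(ds),\qquad\hat\kappa(\xi)=\int e^{i\xi w}\kappa_1(w)\,dw .$$
Then $A^V_1-\lambda_1=A'-P-\lambda'$. Here $P$ has the kernel $\int_{s>1}\kappa_s\,\mu(ds)\leq C$, and $\lambda'=\inf\mathrm{spec}(A'-P)$.

{\em Step 1: high frequencies.} Fix a smooth $f_0\geq0$ of norm one, supported in the interior of $B_1$. For $s\leq1$ we have $e(s):=1-\langle f_0,\kappa_s*f_0\rangle\leq Cs^2\wedge(1-c_1)$ with some $c_1>0$. For $s>1$ we have $\langle f_0,\kappa_s*f_0\rangle\geq cs^{-k}$. So $|\lambda'|\leq C$ and
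$$\lambda'\leq Ca+\int_{s\leq1}e(s)\,\mu(ds)-c\int_{s>1}s^{-k}\mu(ds).$$
Choose $R_1$ such that $|\hat\kappa(\xi)|\leq c_1/2$ for $|\xi|\geq R_1$. For $|\xi|\leq R_1$ we have $1-\hat\kappa(\xi)\geq c|\xi|^2$. Hence there is $R$ such that $1-\hat\kappa(s\xi)\geq e(s)+c_1s^2/2$ whenever $s\leq1$ and $|\xi|\geq R$. Enlarging $R$ and using (\ref{norm1}), we obtain
\begin{equation}\label{high}
\psi(\xi)\geq\lambda'+c\quad\mbox{for }|\xi|\geq R .
\end{equation}

{\em Step 2: a splitting of the semigroup.} Call a measure unimodal if it is the sum of an atom at $0$ and a radially non-increasing density. This class is closed under mixtures, convolutions and weak limits. So the probability measure $\sigma_t$ with Fourier transform $e^{-t\psi}$ is unimodal, and off $B_\delta$ its density is at most $1/|B_\delta|$. By (\ref{high}),
$$\sigma_t(B_\delta)\leq C\int e^{-t\psi(\xi)}\delta^ke^{-\delta^2|\xi|^2/2}\,d\xi\leq C\big(e^{-t(\lambda'+c)}+(\delta R)^k\big).$$
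Choose first $t_0$ and then $\delta$, depending only on $m$ and $l$, such that $e^{t_0\lambda'}\sigma_{t_0}(B_\delta)\leq1/2$. The kernel of $e^{-tA'}$ is dominated by $\sigma_t$. By Duhamel's formula, $e^{-t(A'-P)}-e^{-tA'}$ has a density bounded by $Cte^{Ct}$. Splitting the kernel of $e^{-t_0A'}$ at distance $\delta$, we get
\begin{equation}\label{split}
S_{t_0}=S'+S'',
\end{equation}
where $S'$ has norm at most $1/2$ on $L^2$ and on $L^\infty$, and $S''$ has a kernel bounded by $C$. Moreover $\Vert S_t\Vert_{\infty\to\infty}\leq C$ for $t\leq t_0$.

{\em Step 3: the ground state.} The positive self-adjoint operator $S_{t_0}$ has norm one, so by (\ref{split}) the number $1$ is an isolated eigenvalue. With $f$, the eigenspace contains $|f|$. Hence $S_t1$ has a non-zero limit in $L^2$ as $t\to\infty$. Let $U$ be this limit, normalized. The free semigroup is convolution with unimodal measures, so by the product formula $U$ is radially non-increasing. From $U=(1-S')^{-1}S''U$ we get $U\leq C$. Together with $\langle U,U\rangle=1$ and monotonicity, this gives $U\geq c_0$ on $B_{c_0}$ for a constant $c_0>0$.

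If $\mu=0$, positivity of $U$ is classical. Let $\mu\neq0$ and suppose that the support of $U$ is a smaller ball. Test the eigenvalue equation with a smooth $\phi\geq0$ supported just outside this ball. We obtain $\int\langle\phi,\kappa_s*U\rangle\,\mu(ds)=0$, which is false if the support of $\phi$ comes close enough to the ball.

{\em Step 4: the gap.} We use the layer cake argument of \cite{DKa}. For $c_0\leq r\leq1$ put
$$\mathcal E_r(v)=a\int_{B_r}|\d v|^2+\frac12\int\mu(ds)\iint_{B_r\times B_r}\kappa_s\,(v-v')^2,$$
and let $v_0$ be the mean of $v$ over $B_{c_0}$. We have $\kappa_s\geq cs^{-k}$ on $B_s$. By Lemma \ref{smooth} at the scale $s\wedge1$ and the Poincar\'e inequality, the double integral is at least $c(s^2\wedge s^{-k})\int_{B_r}(v-v_0)^2$. Thus by (\ref{norm1})
$$\int_{B_r}(v-v_0)^2\leq C\,\mathcal E_r(v).$$
Up to null sets, $\{U^2>\tau\}$ is a ball of radius $r(\tau)$, and $r(\tau)\geq c_0$ for $\tau<c_0^2$. As $U\leq C$ and $r(\tau)$ decreases,
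$$\int U^2(v-v_0)^2\leq C\int_0^{c_0^2}\!d\tau\int_{B_{r(\tau)}}(v-v_0)^2\leq C\int_0^{c_0^2}\mathcal E_{r(\tau)}(v)\,d\tau .$$
The integration in $\tau$ produces weights that are at most $U^2\wedge U'^2\leq UU'$. By Lemma \ref{gsr}, the right hand side is at most $C$ times the form of $A^V_1-\lambda_1$ at $Uv$. So $\lambda_1$ is simple, and the gap above it is at least $c$. This proves (i).

If $\langle U,F\rangle=0$, then (\ref{split}) and the gap give
$$\Vert S_{t+t_0}F\Vert_\infty\leq\tfrac12\Vert S_tF\Vert_\infty+Ce^{-ct}\Vert F\Vert_\infty .$$
Iteration proves (ii).
\end{Proof}

By part (i), and since the integrand in the definition of $\Gamma_\eps$ is $b_\eps(s)(s\vee\eps)^{-2}$,
\begin{equation}\label{rate}
\theta_\eps\asymp\eps^k,\qquad\langle U_\eps,\beta_s*U_\eps\rangle\asymp b_\eps(s),\qquad\Gamma_\eps\geq c\int(s\vee\eps)^{-2}N_\eps(ds).
\end{equation}
In particular, condition (a) of Definition \ref{adm} follows from (b) whenever $\int s^{-2}N(ds)=\infty$.

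\section{Convergence of the semigroups and of the path measures}\label{8}

Consider an admissible family. We write $T_t=e^{-tA(\eps)}$, $U=U_\eps$ and $I=I_\eps$. Constants may now depend on the family.

\subsection{A Duhamel formula}

For bounded radial $F$ and smooth $g$ put
$$R(F,g)=aF\,\LL g+\int_0^\infty R_s(F,g)\,\mu(ds).$$
By (b) and (\ref{rate}), $a+\int_{s\leq s_0}b_\eps(s)\,\mu(ds)$ is bounded. By (c),
\begin{equation}\label{long}
\int_{s>s_0}R_s(F,g)\,\mu(ds)=\frac{\int F}{\theta_\eps}\;\overline{(\gamma-J)g}+o(1)\Vert F\Vert_\infty\Vert g\Vert_\infty .
\end{equation}
Together with Proposition \ref{expand} this gives
\begin{equation}\label{Rbound}
\Vert R(F,g)\Vert_\infty\leq C\Vert F\Vert_\infty\Vert g\Vert_{C^4}.
\end{equation}

\begin{Lemma}\label{duhamel} We have
\begin{equation}\label{duh}
T_t(F\otimes g)=S_tF\otimes g-\int_0^tT_{t-\tau}R(S_\tau F,g)\,d\tau
\end{equation}
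and $\Vert T_t\Vert_{\infty\to\infty}\leq Ce^{Ct}$. If $\langle U,F\rangle=0$ and $\Vert F\Vert_\infty\leq1$, then $\Vert T_t(F\otimes g)\Vert_\infty\to0$. This is uniform in $F$, for $g$ in compact subsets of $C(L)$, and for $t$ in compact subsets of $(0,\infty)$.
\end{Lemma}

\begin{Proof} Fix $\eps$ and replace $\mu$ by $1_{s>\delta}\,\mu$, keeping the number $\lambda_\eps$. The jump parts are then bounded operators. For radial $F$ in the domain of the vertical operator, Lemma \ref{sep} and the definition of $R_s$ give
$$A(\eps)(F\otimes g)=(A^V_\eps-\lambda_\eps)F\otimes g+R(F,g).$$
As $R(\cdot,g)$ is bounded in $L^2$, (\ref{duh}) follows for all radial $F$. When $\delta$ decreases to zero, the forms increase to those of $A_\eps$ and $A^V_\eps$, so both semigroups converge strongly in $L^2$ \cite{Sim}. They are uniformly bounded on $L^\infty$, and $\Vert R_s(F,g)\Vert_\infty\leq C(s^2\wedge1)\Vert F\Vert_\infty\Vert g\Vert_{C^4}$. Dominated convergence yields (\ref{duh}).

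Take $F=g=1$. Since $T_t$ is positive, (\ref{Rbound}) and Proposition \ref{fibre} give $\Vert T_t\Vert_{\infty\to\infty}\leq C+C\int_0^t\Vert T_\tau\Vert_{\infty\to\infty}\,d\tau$. Gronwall's lemma gives the bound. If $\langle U,F\rangle=0$, then for small $\delta$
$$\Vert T_\delta(F\otimes g)\Vert_\infty\leq C\big(e^{-c\Gamma_\eps\delta}+\delta\big)\Vert g\Vert_{C^4}.$$
Apply $T_{t-\delta}$, and let first $\eps$ and then $\delta$ tend to zero. Continuous $g$ are handled by approximation.
\end{Proof}

By symmetry and interpolation, the bound $Ce^{Ct}$ also holds on $L^1$ and on $\HH_\eps$. In particular $A(\eps)\geq-C$.

\subsection{Proof of Theorem \ref{general} (i)}

All errors in this subsection are measured in $L^\infty$. For smooth $g$, Lemma \ref{sep}, Corollary \ref{uniform}, (\ref{long}) and the convergence $N_\eps\to N$ give
$$R(U,g)=IHg+Z+o(1),\qquad Z=\int_{s\leq s_0}F_s\otimes H_sg\;\mu(ds)+F_\infty\otimes(\gamma-J)g,$$
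where
$$F_s=\beta_s*U-\langle U,\beta_s*U\rangle U,\qquad F_\infty=\langle U,1\rangle^{-1}-U .$$
These functions are orthogonal to $U$, with $\Vert F_s\Vert_\infty\leq Cb_\eps(s)$ and $\Vert F_\infty\Vert_\infty\leq C$. The $H_sg$ form a compact subset of $C(L)$. So $Z$ is bounded, and $T_tZ\to0$ for each $t>0$ by Lemma \ref{duhamel}.

For large $\omega$ let $\RR_\eps=(A(\eps)+\omega)^{-1}$ and $\RR=(H+\omega)^{-1}$. Then $\RR_\eps Z\to0$. The Laplace transform of (\ref{duh}) with $F=U$ reads $\RR_\eps(\omega Ig+R(U,g))=Ig$. Hence $\RR_\eps I(H+\omega)g=Ig+o(1)$. By Proposition \ref{core} the functions $(H+\omega)g$ are dense, so
\begin{equation}\label{res}
\RR_\eps If-I\RR f\to0\quad\mbox{for all }f\in C(L).
\end{equation}
We finish with the identity from the proof of the Trotter--Kato theorem,
$$\RR_\eps(Ie^{-tH}-T_tI)\RR f=\int_0^tT_{t-\tau}(I\RR-\RR_\eps I)e^{-\tau H}f\,d\tau .$$
It is obtained by differentiating $T_{t-\tau}\RR_\eps Ie^{-\tau H}\RR f$ in $\HH_\eps$. By (\ref{res}), the right hand side tends to zero and the left hand side is $(Ie^{-tH}-T_tI)\RR^2f+o(1)$, uniformly for bounded $t$. The range of $\RR^2$ is dense, so (i) holds for $F_\eps=U$. For general $F_\eps$, apply Lemma \ref{duhamel} to $F_\eps-\langle U,F_\eps\rangle U$.\hfill\rule{2mm}{2mm}

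\subsection{Proof of Theorem \ref{general} (ii)}

Let $\mathbb E^\eps$ denote the conditioned expectation. Since $d(X_t,\pi X_t)\leq\eps$, it suffices to treat $x_t=\pi X_t$. By (\ref{prob}), for $0<t_1<\dots<t_n\leq t_*$ and continuous $g_i$,
$$\mathbb E^\eps\prod g_i(x_{t_i})=\frac{\big(T_{t_1}\overline g_1T_{t_2-t_1}\cdots\overline g_nT_{t_*-t_n}\rho^{1/2}\big)(x)}{(T_{t_*}\rho^{1/2})(x)} .$$
Here $\rho^{1/2}=1+O(\eps)$. Regard numerator and denominator as functions on the tube, and apply part (i) repeatedly. Up to $o(1)$ in $L^\infty$, they equal $\langle U,1\rangle U$ times the numerator and the denominator of (\ref{fdd}). This common factor is at least $c$ on $L(c\eps)$. Both functions are continuous near $L$, so we may evaluate at $x$. The marginals therefore converge to (\ref{fdd}), and the denominator stays above a positive constant.

For tightness, embed $L$ in a euclidean space and put $\phi(y,y')=|y-y'|^2$. This is a finite sum of products of smooth functions, and it vanishes on the diagonal. So (\ref{duh}) with $F=1$ and (\ref{Rbound}) give
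$$T_t\big(\phi(\pi p,\pi\,\cdot)\big)(p)\leq Ct,\qquad t\leq t_* .$$
By the Markov property, for $t_1\leq t_2\leq t_3\leq t_*$,
$$\mathbb E^\eps|x_{t_2}-x_{t_1}|^2\leq C(t_2-t_1),\qquad\mathbb E^\eps|x_{t_2}-x_{t_1}|^2|x_{t_3}-x_{t_2}|^2\leq C(t_3-t_1)^2 .$$
These bounds pass to the limit marginals. By Chentsov's criterion (\cite{Bil}, Theorems 13.5 and 13.6), they imply that the limit marginals define a law on $D([0,t_*],L)$ and that convergence of marginals is weak convergence of the laws.\hfill\rule{2mm}{2mm}

\subsection{Proof of Theorem \ref{general} (iii)}

Unlabelled norms of functions on the tube are now those of $\HH_\eps$. Fix $t>0$ and a small $\eta>0$. We claim that there is a compact set $\mathcal K_\eta\subset L^2(L)$ such that
\begin{equation}\label{compact}
\mathrm{dist}(f,I\mathcal K_\eta)^2\leq C\eta+o(1)
\end{equation}
uniformly for $f=T_tf_0$ with $\Vert f_0\Vert\leq1$. For such $f$, both $\Vert f\Vert$ and $\Vert(A(\eps)+\omega)^{1/2}f\Vert$ are bounded.

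By Proposition \ref{fibre}, $\{U>\eta\}$ is a ball of radius $\eps'\in[c\eps,\eps]$. Let $E=L(\eps)\setminus L(\eps')$. Part (i) gives $\Vert T_t1_E\Vert_\infty\leq C\eta+o(1)$. Interpolate the operator $f\mapsto T_t(1_Ef)$ between $L^\infty$ and $L^1$ and take the adjoint. This gives
$$\Vert1_Ef\Vert^2\leq C\eta+o(1).$$

On $L(\eps')$ we use the a.e.\ positive function $h=\RR_\eps I1$. It satisfies $(A(\eps)+\omega)h\geq0$. By (\ref{res}), $h=Ig_1+o(1)$ in $L^\infty$, where $g_1=\RR1>0$. Hence $c\eta\leq h\leq C$ on $L(\eps')$ for small $\eps$. Put $v=f/h$ there, and for $\delta>0$
$$\mathcal M_\delta=\inf_{\tilde v\in\mathrm H^1(L(\eps'))}\big(\Vert v-\tilde v\Vert^2+\delta^2\Vert\d\tilde v\Vert^2\big).$$
For $s\leq s_0$, Lemma \ref{smooth} applies to $L(\eps')$ with $V=s^{m-2}b_\eps(s)$. Also $K_s\geq cs^{-m}$ at distances below $s$. Therefore
$$\frac1{|B_\eps|}\iint_{L(\eps')\times L(\eps')}K_s\,(v-v')^2\geq c\,b_\eps(s)\,(s+\delta)^{-2}\mathcal M_\delta .$$
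Likewise $a\Vert\d v\Vert^2\geq a\delta^{-2}\mathcal M_\delta$. Apply Lemma \ref{gsr} to $\rho^{-1/2}h$ and $\rho^{-1/2}f$, with $\lambda=\lambda_\eps-\omega$. With (\ref{rate}) we obtain
$$\mathcal M_\delta\int(s+\delta)^{-2}N_\eps(ds)\leq C\eta^{-2}.$$
Since $\int s^{-2}N(ds)=\infty$, we can fix $\delta=\delta(\eta)$ such that $\mathcal M_\delta<\eta$ for all small $\eps$. Choose $\tilde v$ with $\Vert v-\tilde v\Vert^2+\delta^2\Vert\d\tilde v\Vert^2<\eta$, and let $\tilde g$ be its mean over the fibers of $L(\eps')$.

The Poincar\'e inequality on the fibers gives $\Vert\tilde v-\tilde g\circ\pi\Vert\leq C\eps\Vert\d\tilde v\Vert\to0$. Parallel transport in $NL$ preserves the fiber measure, so $\d\tilde g$ is the fiber mean of the horizontal derivative of $\tilde v$. Thus $\tilde g$ is bounded in $\mathrm H^1(L)$ in terms of $\eta$, and $g_1\tilde g$ lies in a compact set $\mathcal K_\eta$. On $L(\eps')$ we now have $\Vert f-I(g_1\tilde g)\Vert^2\leq C\eta+o(1)$. As $U\geq c$ on $B_{c\eps}$, this bounds $\tilde g$ in $L^2(L)$ independently of $\eta$. Hence $\Vert1_EI(g_1\tilde g)\Vert\leq C\eta$, and (\ref{compact}) follows.

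By (\ref{compact}) there is an orthogonal projection $\Pi$ of finite rank in $L^2(L)$ with
$$\limsup\Vert T_t(1-I\Pi I^*)\Vert=\limsup\Vert(1-I\Pi I^*)T_t\Vert\leq C\sqrt\eta .$$
By (i) and density, $\Vert T_tIg-Ie^{-tH}g\Vert\to0$ for every $g\in L^2(L)$. It follows that $\Vert e^{-tH}(1-\Pi)\Vert\leq C\sqrt\eta$, and then that $\limsup\Vert T_t-Ie^{-tH}I^*\Vert\leq C\sqrt\eta$. As $\eta$ is arbitrary, $e^{-tH}$ is compact and the convergence holds in norm. The eigenvalues converge by the min-max principle.\hfill\rule{2mm}{2mm}

\subsection{Proof of Theorem \ref{universal} and Corollary \ref{frac}}

Dividing $A$ by $D_\eps$ leaves $U_\eps$ and $\theta_\eps$ unchanged, and divides $N_\eps$, $\gamma_\eps$ and $J_\eps$ by $D_\eps$. By the observation after (\ref{rate}), it suffices to check (b), (c) and $\int s^{-2}N(ds)=\infty$. The kernel $\int_{s>s_0}K_s\,\mu(ds)$ is locally bounded. It is continuous in case (I), and in case (II) if the L\'evy density is continuous.

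(i) By (\ref{rate}),
$$\frac{D_\eps}{\eps^k}\asymp\frac a{\eps^k}+\int_{s\leq s_0}\frac{s^2}{(s\vee\eps)^k}\,\mu(ds).$$
This tends to infinity if $a>0$ or $\int_0^1s^{2-k}\mu(ds)=\infty$. For $k\geq2$ one of these holds because $X$ is not compound Poisson. For $k=1$ one of them holds because $(A,L)$ is not exceptional. On the other hand $\gamma_\eps$, $J_\eps$ and $N_\eps([\delta,s_0])$ are $O(\eps^k)$ for every $\delta>0$. Hence $N=\delta_0$, $\gamma=0$ and $J=0$, so that $H=H_0$.

(ii) The quotient $\langle U_\eps,\beta_s*U_\eps\rangle/\theta_\eps$ is a weighted mean of the values of $\beta_s$ on $B_{2\eps}$. It is at most $\beta_s(0)=\beta_1(0)s$ and converges to this value. By dominated convergence $N(ds)=\beta_s(0)\,\mu(ds)$. Since $\mu$ is infinite, $\int s^{-2}N(ds)=\infty$. Condition (c) holds by continuity of the kernel. Now (\ref{LK}) becomes $H=\int_0^\infty(\kappa_s(0)-K^L_s)\,\mu(ds)$, which is (\ref{jump}).

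For the corollary, scaling gives $\lambda_\eps=\lambda\eps^{-\alpha}$, $\theta_\eps=\eps^k(\int U)^2$ and
$$N_\eps([0,s_0])=\frac{\alpha\,\eps^{2-\alpha}}{\Gamma(1-\alpha/2)}\int_0^{s_0/\eps}s^{1-\alpha}\int e^{-s^2|\xi|^2}|\widehat U(\xi)|^2\,d\xi\,ds .$$
The inner integral is asymptotic to $(4\pi s^2)^{-k/2}(\int U)^2$ as $s\to\infty$. For $\alpha+k>2$ the outer integral therefore converges, and integrating first in $s$ gives the first case. For $k=\alpha=1$ it diverges logarithmically, which gives the second. The third case is exceptional. Theorem \ref{general} (iii) completes the proof.\hfill\rule{2mm}{2mm}

\end{document}
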